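\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath,bm}
\usepackage[colorlinks]{hyperref}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbf{Prob}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\D}{\bm{D}}
\newcommand{\I}{\bm{I}}
\newcommand{\M}{\bm{M}}
\newcommand{\W}{\bm{W}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\Z}{\bm{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{An elementary proof of concentration\\ for random matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X_1,\dots,\X_n$ be independent $d\times d$ random matrices with mean $\X$ and spectral norm at most $L$. Henriksen and Ward proved that the product
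$$\Z_n=(\I_d+\tfrac1n\X_n)\cdots(\I_d+\tfrac1n\X_1)$$
concentrates around $e^{\X}$ at the rate $1/\sqrt n$, up to logarithmic factors. We give a short, self-contained proof of their theorem with its original constants. Like the later martingale proofs, it also removes the factors of $\log n$. The proof expands one trace moment, discards the terms in which some random matrix occurs exactly once, and sums the rest by the binomial theorem. It uses no martingale and no matrix concentration inequality, and its only probabilistic tools are independence and Markov's inequality.
\end{abstract}

\section{Introduction}

If a bounded sequence of numbers $u_1,u_2,\dots$ has averages tending to $\mu$, then $\prod_{k=1}^n(1+u_k/n)$ tends to $e^{\mu}$, as one sees by taking logarithms. Logarithms do not turn products of matrices into sums, but Emme and Hubert \cite{EH18} showed that the limit law holds for matrices all the same.

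Products of this kind with independent random factors describe iterative methods such as Oja's algorithm \cite{Oja82}, where one needs an error bound at finite $n$. Henriksen and Ward \cite{HW20} gave such a bound. Our aim is to prove it from first principles, in the following form.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $L>0$, and let $\X_1,\dots,\X_n$ be independent real or complex $d\times d$ random matrices with $\E\X_k=\X$ and $\norm{\X_k}\le L$ for all $k$. Put
$$\Z_n=(\I_d+\tfrac1n\X_n)(\I_d+\tfrac1n\X_{n-1})\cdots(\I_d+\tfrac1n\X_1),$$
and let $\delta\in(0,1/2]$. With probability at least $1-\delta$,
\begin{equation}\label{eq:main}
\norm{\Z_n-e^{\X}}\le 4eLe^L\sqrt{\frac{\lceil\log(d/\delta)\rceil}{n}}+\frac{L^2e^L}{2n}.
\end{equation}
If $n\ge 8$, then with probability at least $1-\delta$ we also have
\begin{equation}\label{eq:HW}
\norm{\Z_n-e^{\X}}\le\frac{2Le^L\log n}{\sqrt n}\left(2\sqrt{\log(2d/\delta)+(\log n)^2}+\frac{\log n}{\sqrt n}\right)+\frac{L^2e^L}{2n}.
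\end{equation}
\end{theorem}

\noindent The main theorem of \cite{HW20} asserts \eqref{eq:HW}, with probability exceeding $1-2\delta$, under the additional hypothesis
$$\max\{3,\lceil Le^2\rceil\}\le\log n+1\le\left(\frac{16n}{\log(d/\delta)+\log(ne)}\right)^{1/3}.$$
This hypothesis forces $\log n\ge2$, that is, $n\ge8$. So Theorem \ref{thm:main} contains their theorem in full.

The dependence of \eqref{eq:main} on $n$ and $d$ has the right order. If the $\X_k$ are diagonal with independent uniform signs on the diagonal, then the scalar central limit theorem shows that $\sqrt n\,(\Z_n-\I_d)$ converges in distribution to a diagonal matrix of independent standard Gaussians, whose norm is of order $\sqrt{\log(2d)}$.

\begin{remark}[Earlier proofs]
Henriksen and Ward expand $\Z_n$ by degree, split each low-degree part into independent sums by Baranyai's partition theorem, and apply the matrix Bernstein inequality to each sum. The factors of $\log n$ were removed independently by Kathuria, Mukherjee and Srivastava \cite{KMS20} and by Huang, Niles-Weed, Tropp and Ward \cite{HNTW22}, and the rate in \eqref{eq:main} is due to them.

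The simplest earlier proof we know is that of \cite{KMS20}, which applies the matrix Freedman inequality \cite{Tro11} to the Doob martingale of $\Z_n$. It is short once that inequality is granted, but the inequality carries the difficulty: its proof in \cite{Tro11} rests on Lieb's concavity theorem. The argument of \cite{HNTW22} is also of martingale type and rests on the uniform smoothness of the Schatten classes; it gives sharper and more general bounds than ours. The proof below takes about a page and needs no result of either kind.
\end{remark}

\begin{remark}[Sources of the method]
We start from the Hoeffding decomposition \cite{Hoe48} of $\Z_n$, which Lunde, Sarkar and Ward \cite{LSW21} wrote down for the product in Oja's algorithm and used to compute second moments. Expanding a high trace moment and discarding the terms with an unrepeated variable goes back to Wigner \cite{Wig55}. The same cancellation is used for scalar multilinear polynomials in \cite{SS11}, and together with a Hoeffding decomposition of a random matrix in \cite{BFK26}; those papers go on to count hypergraphs or diagrams. Our observation is that for $\Z_n$ all degrees can be treated at once, and then no such enumeration is needed. After a rescaling, in the manner of Rankin's trick, the sum of the surviving weights factors over the $n$ indices. We are not aware of an earlier proof of concentration for $\Z_n$ along these lines.
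\end{remark}

\noindent\textbf{Notation.} We write $\norm{\cdot}$ for the spectral norm, $\M^*$ for the conjugate transpose of $\M$, and $[n]=\{1,\dots,n\}$. Logarithms are natural.

\section{Preliminaries}

For a $d\times d$ matrix $\M$ and an integer $p\ge1$,
\begin{equation}\label{eq:trace}
\norm{\M}^{2p}\le\tr\big[(\M\M^*)^p\big]\qquad\text{and}\qquad|\tr\M|\le d\norm{\M}.
\end{equation}
The first holds because $\norm{\M}^2$ is an eigenvalue of the positive semidefinite matrix $\M\M^*$, and the second because no entry of $\M$ exceeds $\norm{\M}$ in modulus. We also use
\begin{equation}\label{eq:scalar}
e^x-x\le e^{x^2}\qquad(x\ge0).
\end{equation}
This is clear for $x\ge1$, and for $x\le1$ the power series gives $e^x-x\le1+(e-2)x^2\le e^{x^2}$.

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

Split each factor of $\Z_n$ into its mean and a centered part:
$$\I_d+\tfrac1n\X_k=\A+\Y_k,\qquad \A=\I_d+\tfrac1n\X,\qquad \Y_k=\tfrac1n(\X_k-\X).$$
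The $\Y_k$ are independent with mean zero. Since $\norm{\X}\le L$, we have $\norm{\A}\le e^{L/n}$ and $\norm{\Y_k}\le2L/n$.

For $S\subseteq[n]$, let $\W_S$ be the product obtained from $(\A+\Y_n)\cdots(\A+\Y_1)$ by choosing $\Y_k$ from the $k$th factor when $k\in S$ and choosing $\A$ otherwise. Then $\W_\emptyset=\A^n$, and
\begin{equation}\label{eq:expand}
\D:=\Z_n-\A^n=\sum_{\emptyset\ne S\subseteq[n]}\W_S,\qquad\norm{\W_S}\le e^L\Big(\frac{2L}{n}\Big)^{|S|}.
\end{equation}
The distance from $\A^n$ to $e^{\X}$ is $O(1/n)$, so the task is to bound $\D$. Its $2p$-th trace moment is a sum over lists of $2p$ nonempty sets. Because the sets are nonempty, each contributes a small factor. Because the $\Y_k$ are centered, a list matters only if no index lies in exactly one of its sets, and this condition constrains each index separately.

\section{Key Ingredients}

The first ingredient is deterministic. Its routine proof is in Appendix \ref{app:lemma}.

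\begin{lemma}\label{lem:det}
We have $\norm{\D}\le2Le^L$ and $\norm{\A^n-e^{\X}}\le L^2e^L/(2n)$.
\end{lemma}

The second contains all of the probability.

\begin{prop}\label{prop:tail}
For every integer $p\ge1$,
$$\Prob\Big[\norm{\D}>4eLe^L\sqrt{p/n}\,\Big]\le d\,e^{-p}.$$
\end{prop}

\begin{proof}
Put $\theta=4L\sqrt{p/n}$, so that the threshold is $e\,\theta e^L$. Since $\norm{\D}\le\norm{\Z_n}+\norm{\A^n}\le2e^L$, we may assume $\theta\le1$. Put $y=1/(2\sqrt{pn})$. Then $2L/n=\theta y$, so \eqref{eq:expand} gives
\begin{equation}\label{eq:weight}
\norm{\W_S}\le\theta e^L\,y^{|S|}\qquad\text{for every nonempty }S.
\end{equation}
By \eqref{eq:trace} and \eqref{eq:expand},
\begin{equation}\label{eq:moment}
\E\norm{\D}^{2p}\le\E\tr\big[(\D\D^*)^p\big]
=\sum_{S_1,\dots,S_{2p}\ne\emptyset}\E\tr\big[\W_{S_1}\W_{S_2}^*\cdots\W_{S_{2p-1}}\W_{S_{2p}}^*\big].
\end{equation}
Suppose that some index $k$ lies in exactly one of the sets $S_i$. Then the product inside the trace has the form $\bm P\Y_k\bm Q$ or $\bm P\Y_k^*\bm Q$, where $\bm P$ and $\bm Q$ depend only on the $\Y_j$ with $j\ne k$. By independence, its expectation is zero. Bounding every other term by \eqref{eq:trace} and \eqref{eq:weight}, we get
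$$\E\norm{\D}^{2p}\le d\,(\theta e^L)^{2p}\sum_{(S_1,\dots,S_{2p})}y^{|S_1|+\dots+|S_{2p}|},$$
where the sum runs over all lists of subsets of $[n]$ in which no index lies in exactly one set. We now allow empty sets, which only increases the sum.

To choose such a list is to choose, separately for each $k\in[n]$, the set $T_k=\{i:k\in S_i\}\subseteq[2p]$, subject only to $|T_k|\ne1$. Also $\sum_i|S_i|=\sum_k|T_k|$. Hence the sum equals
$$\Bigg(\sum_{T\subseteq[2p],\ |T|\ne1}y^{|T|}\Bigg)^{n}=\big((1+y)^{2p}-2py\big)^n\le\big(e^{2py}-2py\big)^n\le e^{n(2py)^2}=e^p,$$
by \eqref{eq:scalar} and the choice of $y$. Markov's inequality now gives
\[
\Prob\big[\norm{\D}>e\,\theta e^L\big]\le\frac{d\,(\theta e^L)^{2p}\,e^p}{(e\,\theta e^L)^{2p}}=d\,e^{-p}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:det}, $\norm{\Z_n-e^{\X}}\le\norm{\D}+L^2e^L/(2n)$. Proposition \ref{prop:tail} with $p=\lceil\log(d/\delta)\rceil$ therefore gives \eqref{eq:main}.

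It remains to compare constants. If $n\ge16$, then $e\le\log n$ and $p\le\log(2d/\delta)+(\log n)^2$, so \eqref{eq:main} implies \eqref{eq:HW}. If $8\le n\le15$, then $(\log n)^2\ge4\ge\sqrt n$, so the first term on the right of \eqref{eq:HW} is at least $4Le^L$. In this case \eqref{eq:HW} holds with probability one, by Lemma \ref{lem:det}.\qed

\section{Conclusion and Future Directions}

The theorem of Henriksen and Ward follows from a single moment computation, in which noncommutativity causes no trouble because each term is either zero in expectation or bounded by a product of norms.

The computation also yields the finer dependence on the mean found in \cite{HNTW22}. Suppose that $\norm{\X_k-\X}\le b$ for some $b>0$, and that $\theta:=2b\sqrt{p/n}\le1$. Then \eqref{eq:weight} holds with $e^{\norm{\X}}$ in place of $e^L$, and the same lines give
$$\Prob\Big[\norm{\D}>2eb\,e^{\norm{\X}}\sqrt{p/n}\,\Big]\le d\,e^{-p}.$$
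The threshold is $\sqrt2$ times the corresponding one in \cite[Theorem I]{HNTW22}.

Since the argument sees each $\Y_k$ only through its mean and its norm, it cannot benefit when $\norm{\E\Y_k\Y_k^*}$ and $\norm{\E\Y_k^*\Y_k}$ are much smaller than $\norm{\Y_k}^2$, as the matrix Freedman inequality can. It would be useful for the analysis of Oja's algorithm to have an equally short count that takes these variances into account.

\appendix

\section{Proof of Lemma \ref{lem:det}}\label{app:lemma}

If $\B_1,\dots,\B_n$ have norm at most $e^{L/n}$, then telescoping gives
$$\norm{\B_n\cdots\B_1-\A^n}=\norm{\sum_{k=1}^n\A^{n-k}(\B_k-\A)\B_{k-1}\cdots\B_1}\le e^{L-L/n}\sum_{k=1}^n\norm{\B_k-\A}.$$
For the first bound, take $\B_k=\I_d+\frac1n\X_k$, so that $\norm{\B_k-\A}\le2L/n$. For the second, take $\B_k=e^{\X/n}$, so that
\[
\norm{\B_k-\A}\le\sum_{j\ge2}\frac{(L/n)^j}{j!}\le\frac{L^2}{2n^2}\,e^{L/n}.\tag*{\qedsymbol}
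\]

\end{document}
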